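\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,left=3.2cm,right=3.2cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Comm}{\mathrm{Comm}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{TheoremIntro}{Theorem}
\newtheorem{CorollaryIntro}[TheoremIntro]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\title[Commensurated subgroups of dense commensurators]{A short proof of the Le Boudec--Reid theorem on dense commensurators}
\author{Claude}
\date{Autonomous unpublished manuscript}

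\begin{document}

\begin{abstract}
Le Boudec and Reid gave conditions on a totally disconnected locally compact group $G$ under which a finitely generated cocompact lattice $\Gamma$ virtually contains all finitely generated commensurated subgroups of any dense subgroup lying between $\Gamma$ and its commensurator. They deduced that a cocompact tree lattice can be recovered, up to commensurability, from its commensurator. We give a short proof of both results in full generality. The general theorem follows from one compactness argument inside $G$ and two elementary lemmas. No completions, open envelopes, joins or structure theory of the discrete residual are needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ and $B$ be subgroups of a group $G$. One says that $A$ is \textbf{virtually contained} in $B$ when $A \cap B$ has finite index in $A$, and that $A$ and $B$ are \textbf{commensurable} when each is virtually contained in the other. The elements $g \in G$ for which $gAg^{-1}$ is commensurable with $A$ form the \textbf{commensurator} $\Comm_G(A)$, and $A$ is \textbf{commensurated} by any subgroup of $\Comm_G(A)$. By work of Margulis, density of the commensurator singles out the arithmetic lattices among the irreducible lattices of a connected center-free semisimple Lie group without compact factors \cite[Chap.\ IX]{Margulis}. In the automorphism group of a locally finite tree, every discrete subgroup with finite quotient graph has a dense commensurator, by Bass--Kulkarni and Liu \cite{BK,Liu}.

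Bass and Kulkarni asked whether two such tree lattices must be commensurable if their commensurators are equal. Le Boudec and Reid recently answered this positively \cite{LBR}, as a consequence of a rigidity theorem for lattices in totally disconnected locally compact (tdlc) groups. The purpose of this note is to give a simpler proof of their theorem.

\bigskip

\textbf{Results.} A tdlc group is called \textbf{locally finitely generated} when one of its compact open subgroups, and therefore each of them, has a dense finitely generated subgroup. The \textbf{normal core} of a subgroup is the intersection of its conjugates.

\begin{TheoremIntro}[{\cite[Theorem 1]{LBR}}] \label{thm-main}
Consider a tdlc group $G$, a finitely generated cocompact lattice $\Gamma \leq G$, and a group $C$ with $\Gamma \leq C \leq \Comm_G(\Gamma)$ that is dense in $G$. Assume that:
\begin{enumerate}
\item \label{main-core} the normal core of some compact open subgroup of $G$ is trivial;
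\item \label{main-normal} the non-discrete closed normal subgroups of $G$ are open;
\item \label{main-local} no compact open subgroup of $G$ has a dense finitely generated subgroup.
\end{enumerate}
If $H \leq C$ is finitely generated and commensurated by $C$, then $H$ is virtually contained in $\Gamma$.
\end{TheoremIntro}

Le Boudec and Reid also prove a more general form of this statement, which allows infinite compact normal subgroups \cite[Theorem 4.4]{LBR}. Both forms are immediate from Theorem~\ref{thm-general} below; see Corollary~\ref{cor-strong} for the general one. We also give the complete deduction of the result on trees, with no minimality or regularity assumption.

\begin{TheoremIntro}[{\cite[Theorem 2]{LBR}}] \label{thm-trees}
Suppose that the automorphism group $G$ of a locally finite tree $T$ acts cocompactly on $T$, and that $\Gamma \leq G$ is a cocompact lattice. If $H \leq \Comm_G(\Gamma)$ is infinite, finitely generated and commensurated by $\Comm_G(\Gamma)$, then $H$ is commensurable with $\Gamma$.
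\end{TheoremIntro}

Cocompact lattices of $G$ are finitely generated, and they are infinite unless $T$ is finite. Taking for $H$ a second lattice therefore gives:

\begin{CorollaryIntro}[{\cite[Corollary 3]{LBR}}]
For $G$ as in Theorem~\ref{thm-trees}, cocompact lattices $\Gamma, \Gamma' \leq G$ satisfying $\Comm_G(\Gamma) = \Comm_G(\Gamma')$ are commensurable.
\end{CorollaryIntro}

The proof of Theorem~\ref{thm-main} in \cite{LBR} begins by showing that, among the subgroups of $C$ that virtually contain both $\Gamma$ and $H$, there is a smallest one $\Lambda$ up to commensurability. This join is obtained from Reid's open envelope theorem \cite{Reid}, reproved in \cite[\S 3]{LBR}, applied in the Schlichting completion $C/\!\!/\Gamma$. The embedding of $C$ as a lattice in $G \times C/\!\!/\Gamma$ shows that $\overline{\Lambda}$ is locally finitely generated. The discrete residual of $\overline{\Lambda}$, that is, the intersection of its open normal subgroups, is normal in $G$. Structure theorems on this residual \cite{CM,CLB,Reid} then yield a compact open normal subgroup of $\overline{\Lambda}$. A separate argument, using normalizers of lattices and the abstract commensurator of $\Gamma$, finishes the proof.

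Our point is that no smallest subgroup is needed. We take \emph{all} closed subgroups of $G$ that virtually contain $\Gamma$ and $H$, and intersect them. The intersection $N$ is normal in $G$ by density of $C$. It lies in $\overline{\langle \Gamma, H\rangle}$, which is locally finitely generated by the \v{S}varc--Milnor lemma, so $N$ is discrete. Each member of the family has only finitely many $\Gamma$-conjugates, and compactness then provides a member with a compact open subgroup normalized by $\Gamma$. A second use of the same finite generation argument concludes. This replaces all the steps listed above. The only theorems used for Theorems~\ref{thm-main} and~\ref{thm-general} are van Dantzig's theorem and the \v{S}varc--Milnor lemma.

Several ideas come from earlier work. The strategy of playing a normal subgroup of $G$ against local finite generation is that of \cite{LBR}, as is the idea of looking at subgroups that virtually contain both $\Gamma$ and $H$. Lemma~\ref{lem-fg} is a form of an observation of Burger--Mozes--Zimmer \cite[Proposition 1.1.2]{BMZ}, used in \cite[Proposition 4.3]{LBR}. Lemma~\ref{lem-finite} is a variant of \cite[Lemma 2.5]{LBR}. The compactness argument in Proposition~\ref{prop-intersection} goes back to Burger--Mozes \cite[Lemma 1.4.1]{BM} and Caprace--Monod \cite[Proposition 2.5]{CM}, and we run it as in \cite[Proposition 3.3]{LBR}; see \cite{CKRW} for a relative in abstract groups. What is new is the family of subgroups to which it is applied, and the concluding step. All three statements are proved here.

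The paper \cite{LBR} also contains a different criterion, with hypotheses on a profinite completion of $\Gamma$ \cite[Theorem 5]{LBR}, which we do not treat. Its application to right-angled buildings combines Corollary~\ref{cor-strong} with facts specific to buildings, which we do not revisit.

\bigskip

\noindent
\textbf{Organization.} The two lemmas are in Section~\ref{sec-prelim}. Theorem~\ref{thm-main} and its general form are proved in Section~\ref{sec-main}, and Theorem~\ref{thm-trees} in Section~\ref{sec-trees}.

\bigskip

\noindent
\textbf{Notation.} A bar denotes closure in $G$. Without further qualification, ``finitely generated'' refers to the abstract group. We use freely van Dantzig's theorem that the compact open subgroups of a tdlc group form a basis of identity neighborhoods.

\section{Preliminaries} \label{sec-prelim}

Both lemmas use the following remark. If $\Gamma$ is a cocompact lattice and $U$ an open subgroup of $G$, then $U \backslash G / \Gamma$ is finite, because the $U$-orbits partition the compact space $G/\Gamma$ into open sets. Taking inverses, $\Gamma \backslash G / U$ is finite too.

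\subsection{On local finite generation}

We need the \v{S}varc--Milnor lemma \cite[I.8.19]{BH} in the following form: a group acting on a connected locally finite graph, with finite vertex stabilizers and finitely many orbits of vertices, is finitely generated.

\begin{Lemma} \label{lem-fg}
Let $\Gamma$ be a cocompact lattice in a tdlc group $G$, and let $D$ be a finitely generated group with $\Gamma \leq D \leq \Comm_G(\Gamma)$. Then $D \cap U$ is finitely generated for every compact open subgroup $U$ of $G$. In particular $\overline{D}$ is locally finitely generated.
\end{Lemma}

\begin{proof}
Fix a finite symmetric generating set $S$ of $D$. Join two distinct points $a\Gamma$, $b\Gamma$ of $D/\Gamma$ by an edge when $a^{-1}b \in \Gamma S \Gamma$. This graph is $D$-invariant and connected. It is locally finite, because $\Gamma s \Gamma$ consists of $[\Gamma : \Gamma \cap s\Gamma s^{-1}] < \infty$ left cosets of $\Gamma$ for each $s \in S$.

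The stabilizer of $a\Gamma$ in $D \cap U$ is $U \cap a \Gamma a^{-1}$, which is compact and discrete, hence finite. If $a,b \in D$ satisfy $b = ua\gamma$ with $u \in U$ and $\gamma \in \Gamma$, then $u \in D \cap U$. So $D \cap U$ has at most $|U \backslash G / \Gamma|$ orbits of vertices, and the \v{S}varc--Milnor lemma applies. Finally, $D \cap U$ is dense in $\overline{D} \cap U$ since $U$ is open.
\end{proof}

\subsection{On compact subgroups normalized by a lattice}

\begin{Lemma} \label{lem-finite}
Let $G$ be a tdlc group having a compact open subgroup $O$ with trivial normal core. If a compact subgroup $V \leq G$ is normalized by a cocompact lattice $\Gamma$, then every finitely generated subgroup $A$ of $V$ is finite.
\end{Lemma}

\begin{proof}
For $g \in G$, the index $[V : V \cap gOg^{-1}]$ is finite and depends only on the double coset $\Gamma g O$. It is therefore bounded independently of $g$, and so is $[A : A \cap gOg^{-1}]$. A finitely generated group has finitely many subgroups of each finite index. Hence $\bigcap_{g \in G} (A \cap gOg^{-1})$ has finite index in $A$. This intersection is trivial.
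\end{proof}

\section{The proof of Theorem \ref{thm-main}} \label{sec-main}

Throughout this section $G$ is a tdlc group, $\Gamma \leq G$ is a finitely generated cocompact lattice, and $C$ is a dense subgroup of $G$ with $\Gamma \leq C \leq \Comm_G(\Gamma)$.

\begin{Proposition} \label{prop-intersection}
Let $H \leq C$ be commensurated by $C$. Let $\cF$ be the set of closed subgroups of $G$ that virtually contain both $\Gamma$ and $H$, and put $N = \bigcap_{L \in \cF} L$. Then:
\begin{enumerate}
\item \label{int-normal} $N$ is a closed normal subgroup of $G$, contained in $\overline{\langle \Gamma, H \rangle}$;
\item \label{int-compact} if $U$ is a compact open subgroup of $G$ and $\Gamma$ normalizes $N \cap U$, then $\Gamma$ normalizes $L \cap U$ for some $L \in \cF$.
\end{enumerate}
\end{Proposition}

\begin{proof}
The set $\cF$ contains $\overline{\langle \Gamma, H \rangle}$ and is stable under finite intersections. It is stable under conjugation by $C$, because $C$ commensurates $\Gamma$ and $H$. So the closed subgroup $N$ is normalized by the dense subgroup $C$, which gives (\ref{int-normal}).

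For (\ref{int-compact}), fix a finite symmetric generating set $S$ of $\Gamma$. The set
\[ \Omega = U \setminus \bigcap_{s \in S} s^{-1} U s \]
is compact, and it is disjoint from $N$ because $\Gamma$ normalizes $N \cap U$. By compactness, $\Omega$ is disjoint from the intersection of finitely many members of $\cF$, hence from some $L_0 \in \cF$. Since $\Gamma \cap L_0$ has finite index in $\Gamma$, the group $L_0$ has only finitely many $\Gamma$-conjugates. Their intersection $L$ belongs to $\cF$, is normalized by $\Gamma$, and is disjoint from $\Omega$. Thus $s(L \cap U)s^{-1} \leq L \cap U$ for all $s \in S$, and $\Gamma$ normalizes $L \cap U$.
\end{proof}

\begin{Theorem} \label{thm-general}
Assume that:
\begin{enumerate}
\item \label{gen-core} the normal core of some compact open subgroup of $G$ is trivial;
\item \label{gen-normal} whenever a closed normal subgroup $N$ of $G$ lies in a locally finitely generated closed subgroup of $G$, some compact subgroup $K \leq N$ is open in $N$ and normal in $G$.
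\end{enumerate}
If $H \leq C$ is finitely generated and commensurated by $C$, then $H$ is virtually contained in $\Gamma$.
\end{Theorem}

\begin{proof}
Let $\cF$ and $N$ be as in Proposition~\ref{prop-intersection}. By Lemma~\ref{lem-fg} the group $\overline{\langle \Gamma, H \rangle}$ is locally finitely generated, so assumption (\ref{gen-normal}) applies to $N$ and provides $K$. Choose a compact open subgroup $U_0$ of $G$ with $N \cap U_0 \leq K$. Then $U = KU_0$ is a compact open subgroup with $N \cap U = K$. By Proposition~\ref{prop-intersection} there is $L \in \cF$ such that $\Gamma$ normalizes $V = L \cap U$.

The group $\Gamma_0 = \Gamma \cap L$ has finite index in $\Gamma$, so it is a finitely generated cocompact lattice commensurated by $C$. The subgroup $V\Gamma_0$ is open in $L$, and $L/\Gamma_0$ is compact, so $V\Gamma_0$ has finite index in $L$. As $L$ virtually contains $H$, the group $H_0 = H \cap V\Gamma_0$ has finite index in $H$. Hence $D = \langle \Gamma_0, H_0 \rangle$ is a finitely generated subgroup of $C$, and from $\Gamma_0 \leq D \leq V\Gamma_0$ we get
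\[ D = (D \cap V)\, \Gamma_0 . \]
Now $D \cap V = D \cap U$ is finitely generated by Lemma~\ref{lem-fg} applied to $\Gamma_0$, and therefore finite by Lemma~\ref{lem-finite}. So $\Gamma_0$ has finite index in $D$. It follows that $H_0$, and hence $H$, is virtually contained in $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Suppose a closed normal subgroup $N$ of $G$ lies in a locally finitely generated closed subgroup $J$. By assumption (\ref{main-local}), $J$ is not open, so neither is $N$. By assumption (\ref{main-normal}), $N$ is discrete. Thus Theorem~\ref{thm-general} applies, with $K$ trivial.
\end{proof}

Write $\Res(G)$ for the intersection of the open normal subgroups of $G$.

\begin{Corollary}[{\cite[Theorem 4.4]{LBR}}] \label{cor-strong}
Assume that:
\begin{enumerate}
\item the normal core of some compact open subgroup of $G$ is trivial;
\item \label{strong-normal} each closed normal subgroup $N$ of $G$ either contains $\Res(G)$, or has a compact subgroup that is open in $N$ and normal in $G$;
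\item \label{strong-local} no locally finitely generated closed subgroup of $G$ contains $\Res(G)$.
\end{enumerate}
If $H \leq C$ is finitely generated and commensurated by $C$, then $H$ is virtually contained in $\Gamma$.
\end{Corollary}

\begin{proof}
By (\ref{strong-local}), a closed normal subgroup lying in a locally finitely generated closed subgroup does not contain $\Res(G)$. It therefore satisfies the second alternative of (\ref{strong-normal}), and Theorem~\ref{thm-general} applies.
\end{proof}

\begin{Remark}
Proposition~\ref{prop-intersection} does not require $H$ to be finitely generated. Under assumptions (\ref{main-core}) and (\ref{main-normal}) of Theorem~\ref{thm-main} alone, it shows that for \emph{every} $H \leq C$ commensurated by $C$, either $\overline{\langle \Gamma, H\rangle}$ is open or $H$ is virtually contained in $\Gamma$. Indeed, if $\overline{\langle \Gamma, H\rangle}$ is not open, then $N$ is discrete. Let $O$ be a compact open subgroup with trivial normal core, write $G = \bigcup_{i=1}^r \Gamma g_i O$, and choose a compact open subgroup $U \leq \bigcap_i g_i O g_i^{-1}$ with $N \cap U$ trivial. The proposition gives $L \in \cF$ such that $\Gamma$ normalizes $L \cap U$. Then $L \cap U$ lies in every conjugate of $O$, so it is trivial. Hence $L$ is discrete, and the cocompact lattice $\Gamma \cap L$ has finite index in $L$. So $H$ is virtually contained in $\Gamma$.
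\end{Remark}

\section{Groups of automorphisms of trees} \label{sec-trees}

\subsection{Preliminaries}

The deduction of Theorem~\ref{thm-trees} follows the lines of \cite[\S 6]{LBR} and relies on the same three classical results.

Let $X$ be a tree and $Q \leq \Aut(X)$. Given a finite or infinite geodesic path $c$, the pointwise stabilizer of $c$ in $Q$ preserves each fiber of the nearest point projection of $X$ onto $c$. The group $Q$ has \textbf{property $(P)$} if, for every $c$, this stabilizer is the full direct product of the permutation groups it induces on the fibers.

\begin{Theorem}[{Tits \cite[Th\'eor\`eme 4.5]{Tits}}] \label{thm-Tits}
Suppose $Q \leq \Aut(X)$ has property $(P)$, fixes no end of $X$, and preserves no non-empty proper subtree. Then each non-trivial normal subgroup of $Q$ contains the pointwise stabilizer in $Q$ of every edge.
\end{Theorem}

\begin{Theorem}[{Liu \cite{Liu}; Bass--Kulkarni \cite{BK} in the bi-regular case}] \label{thm-Liu}
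If $T$ is a locally finite tree and $\Gamma \leq \Aut(T)$ is a discrete subgroup with finitely many orbits of vertices, then the commensurator of $\Gamma$ is dense in $\Aut(T)$.
\end{Theorem}

\begin{Theorem}[{M.\ Hall \cite{Hall}; see also \cite{Burns}}] \label{thm-Hall}
If $A$ is a finitely generated subgroup of a free group $F$, then some finite index subgroup of $F$ splits as a free product $A \ast B$.
\end{Theorem}

\subsection{The proof of Theorem \ref{thm-trees}}

Let $T$, $G$ and $\Gamma$ be as in Theorem~\ref{thm-trees}. There is nothing to prove when $T$ is finite, so we assume $T$ infinite. The group $\Gamma$ acts on $T$ properly and cocompactly. It therefore has a finite index subgroup $F$ that is free of finite positive rank, and each non-trivial element of $F$ is a translation along an axis.

Let $X$ be the union of the bi-infinite geodesics of $T$. This is a non-empty $G$-invariant subtree. Any non-empty subtree $Y$ invariant under $F$ contains $X$. Indeed, the distance to $Y$ is bounded on $T$ by cocompactness, whereas it is unbounded on any bi-infinite geodesic not contained in $Y$.

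Let $\pi \colon G \to \Aut(X)$ be the restriction map, $Q$ its image, and $M$ its kernel, which is a compact normal subgroup of $G$. Fix an edge $e$ of $X$, with pointwise stabilizers $G_e \leq G$ and $Q_e \leq Q$. Then $G_e = \pi^{-1}(Q_e)$ is compact and open in $G$, and $Q_e \simeq G_e/M$ is profinite.

The use of signatures in the next lemma comes from \cite{Mozes,BMZ}; compare \cite[Lemma 6.3]{LBR}.

\begin{Lemma} \label{lem-signs}
If $Q_e$ is infinite, then it has no dense finitely generated subgroup.
\end{Lemma}

\begin{proof}
Let $B_n$ be the finite set of vertices of $X$ at distance at most $n$ from an endpoint of $e$, and let $\varepsilon_n \colon Q_e \to \{\pm 1\}$ be the signature of the action on $B_n$. The pointwise stabilizers of the sets $B_n$ form a decreasing sequence of finite index subgroups of $Q_e$ with trivial intersection. So for infinitely many $n$ there is $g \in G_e$ that fixes $B_n$ pointwise and moves some $x \in B_{n+1}$.

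For such $n$, $g$ and $x$, let $y \in B_n$ be the common neighbor of $x$ and $gx$, and let $T_x$ be the component of $T \setminus \{y\}$ containing $x$. Define $t \in G_e$ to be $g$ on $T_x$, $g^{-1}$ on $gT_x$, and the identity elsewhere. On $B_{n+1}$ it acts as the transposition of $x$ and $gx$. Hence $\varepsilon_{n+1}(\pi(t)) = -1$, while $\varepsilon_m(\pi(t)) = 1$ for all $m \leq n$. So $Q_e$ has infinitely many continuous homomorphisms to $\{\pm 1\}$. A group with a dense finitely generated subgroup has only finitely many.
\end{proof}

\begin{Proposition} \label{prop-tree-normal}
If a closed normal subgroup $N$ of $G$ lies in a locally finitely generated closed subgroup $J$, then $N \cap M$ is open in $N$.
\end{Proposition}

\begin{proof}
This is clear if $N \leq M$. It is also clear if $Q_e$ is finite, since $M$ is then open. Suppose for a contradiction that $\pi(N)$ is non-trivial and $Q_e$ is infinite. In particular $X$ is not a line.

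We check that Theorem~\ref{thm-Tits} applies to $Q$. We saw that $X$ has no non-empty proper invariant subtree. If $Q$ fixed an end, the signed translation length towards that end would embed $F$ in $\Z$. The axis of a generator of $F$ would then be $F$-invariant and so contain $X$, which is impossible. Finally let $c$ be a geodesic path in $X$, and for each vertex $z$ of $c$ let $g_z \in G$ fix $c$ pointwise. The map that agrees with $g_z$ on the fiber over $z$ of the projection $T \to c$, for every $z$, is an automorphism of $T$. Restricting it to $X$ shows that $Q$ has property $(P)$.

Therefore $Q_e \leq \pi(N) \leq \pi(J)$, and so $Q_e = \pi(J \cap G_e)$. The group $J \cap G_e$ is compact and open in $J$, so it has a dense finitely generated subgroup. Then so does $Q_e$, contradicting Lemma~\ref{lem-signs}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-trees}]
The group $C = \Comm_G(\Gamma)$ is dense in $G$ by Theorem~\ref{thm-Liu}. The pointwise stabilizer of a finite set of vertices meeting every $G$-orbit is a compact open subgroup with trivial normal core. Proposition~\ref{prop-tree-normal} gives assumption (\ref{gen-normal}) of Theorem~\ref{thm-general}, with $K = N \cap M$. Hence $H$ is virtually contained in $\Gamma$.

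Thus $A = H \cap F$ has finite index in $H$, so $A$ is infinite, finitely generated and commensurated by $F$. By Theorem~\ref{thm-Hall}, some finite index subgroup of $F$ has the form $A \ast B$. A non-trivial element $b \in B$ would satisfy $A \cap bAb^{-1} = \{1\}$, and so would not commensurate $A$. Therefore $B$ is trivial and $A$ has finite index in $F$. So $H$ is commensurable with $\Gamma$.
\end{proof}

\end{document}
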